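\documentclass[prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Can Chern-Simons Mixing Remove the Mirror-Odd Multipoles of the CMB?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Chern-Simons coupling of the inflaton can lower the large-scale power of the CMB, remove its $\ell+m$ odd multipoles and select the mirror plane. It does so by mixing the inflaton with gravitons in the presence of a relic shear, or with a gauge field in the presence of a relic magnetic flux. For low-scale inflation both cases reduce to one linear system, whose strong-mixing spectrum I derive uniformly in direction and in the duration of the mixing. As the mixing scale moves inside our horizon, the variance of each mirror-odd multipole tends to zero. For a long flux era the mirror-even multipoles have finite limits, and $C_\ell$ tends to exactly half of its standard value. No fit to data is attempted.
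\end{abstract}
\maketitle

\section{Introduction}

A pseudo-scalar inflaton can couple to the Chern-Simons densities of gravity and of gauge fields, and so bring parity violation into the early universe \cite{LWK,JP,APS}. The microwave sky has two large-scale features that might record such physics. Its power is low, and its first multipoles share an axis about which they favor even mirror parity, that is, even $\ell+m$. This is the ``Axis of Evil'' \cite{LM}.

Alexander \cite{Alexander} proposed that the gravitational Chern-Simons term causes both features by suppressing only the $\ell+m$ odd modes, and left open what selects the plane. That argument uses an isotropic background and a cutoff-dependent value of $\langle R\tilde R\rangle$ (see \cite{KKY} for its renormalization). It cannot give the stated selection rule, because rotational invariance makes $\langle|a_{\ell m}|^2\rangle$ independent of $m$ whether or not parity holds. Later work on isotropic backgrounds has looked for the parity-odd scalar signal in the four-point function \cite{CAKP}.

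Anisotropic backgrounds have been studied without this mixing. Chen and Wang \cite{CW} found that a relic vector field, acting through gravity, modulates the spectrum by a $\cos^2\theta$ term of the type in \cite{ACW}. I show below that such a term can give only a mild mirror asymmetry. For a shear-dominated start of inflation, Ref.~\cite{GCP} found numerically a spectrum that is suppressed as $k\to0$ but has a non-integrable $1/|\cos\theta|$ singularity; see also \cite{PPU,KM}. One short compact dimension is another known source of mirror symmetry \cite{top}.

In this letter I show that the effect sought in \cite{Alexander} arises at tree level once a decaying relic supplies an axis. The relic may have negligible energy, and space is non-compact. The mixing itself is known for photons in flat space \cite{RS}, including its soft transverse mode \cite{BK}, and for gravitons on Weyl-curved backgrounds \cite{Molina,Kobayashi}. Exact inflationary solutions at strong mixing have recently been found for a constant isotropic coupling \cite{HMPS}. Here the coupling decays and depends on direction. The new results are the spectrum (\ref{main}) and its consequences (\ref{odd}) and (\ref{even}) for the sky.

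\section{Chern-Simons Couplings and a Relic Axis}

Consider the action
\be
S=\int d^4x\sqrt{-g}\Big[\tfrac12M^2R-\tfrac12(\partial\phi)^2-V(\phi)-\tfrac14F^2
+\phi\big(\alpha\,\cE_{ij}\cB_{ij}+g_F\,{\bf E}\cdot{\bf B}\big)\Big].
\ee
Here $M$ is the reduced Planck mass, and $\cE_{ij}$, $\cB_{ij}$ are the electric and magnetic parts of the Weyl tensor. Up to sign conventions, $R\tilde R=16\,\cE_{ij}\cB_{ij}$. The $U(1)$ field is a hidden one with no light charges. Write
\be
ds^2=a^2\big[-d\eta^2+2\mathcal N_i\,d\eta\,dx^i+(\delta_{ij}+h_{ij})dx^idx^j\big],\qquad a=-1/(H\eta).
\ee
I switch on one coupling at a time, together with a relic along $\hat z$.

\emph{Shear} ($g_F=0$). The decaying solution $\bar h_{ij}\propto\eta^3(\hat z_i\hat z_j-\delta_{ij}/3)$ is the late-time form of an axisymmetric Bianchi I universe. It has $\cB_{ij}=0$ and $\cE_{ij}=\cE(\hat z_i\hat z_j-\delta_{ij}/3)$ with $\cE\propto a^{-3}$. Define $k_*$ by $(k_*|\eta|)^3=|\alpha\cE|/(\sqrt2M)$.

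\emph{Flux} ($\alpha=0$). The relic is a uniform magnetic field $B/a^2$ with $B$ constant. Define $k_*^2=|g_FB|H$.

The calculation starts at a time $\eta_0$, which is $N=\ln(k_*|\eta_0|)$ e-folds before $k_*$ leaves the horizon. I neglect $V''$ and work in the low-scale limit $M\to\infty$ at fixed $H$, $V'$, $k_*$ and $N$, with
\be\label{limit}
\alpha\propto M^{3/2},\quad \bar h\propto M^{-1/2},\qquad\text{or}\qquad g_F\propto M^{-1/2},\quad B\propto M^{1/2}.
\ee
In this limit the metric becomes de Sitter. The chirality parameters $\alpha\dot\phi/M^2$ and $g_F\dot\phi$ vanish. So do the cubic couplings $\alpha/M^2$ and $g_F$, and the gravitational mixings $\dot\phi/M$ and $B/M$. Only one bilinear term survives. The theory is then linear, so the perturbations do not depend on the homogeneous motion of $\phi$. After the relic has decayed, slow roll holds and $\zeta=-H\delta\phi/\dot\phi$.

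To find the bilinear term, take ${\bf k}=k(s,0,c)$ with $s=\sin\theta$ and $c=\cos\theta$. For the shear, Weyl invariance gives the term
\be
\alpha a^2\cE\,\delta\phi\,(\partial_x\Sigma_{yz}-\partial_y\Sigma_{xz}),\qquad
\Sigma_{ij}=\tfrac12(\partial_\eta h_{ij}-\partial_i\mathcal N_j-\partial_j\mathcal N_i).
\ee
Scalar metric perturbations drop out of it. Only the graviton $h_{ij}=\sqrt2X(\hat\theta_i\hat y_j+\hat y_i\hat\theta_j)/M$ and the shift $D=ikM\mathcal N_y/\sqrt2$ contribute, through $\Sigma_{yz}=-(s\,\partial_\eta X+cD)/(\sqrt2M)$.

For the flux, let $X$ be the photon polarized in the plane of ${\bf k}$ and $\hat z$, and let $D$ be the longitudinal electric field. Then $\delta E_z=s\,\partial_\eta X+cD$. After absorbing phases, both cases give
\be\label{L}
L=\tfrac12a^2\big[(\partial_\eta\delta\phi)^2-k^2\delta\phi^2\big]
+\tfrac12Z^2\big[(\partial_\eta X)^2-k^2X^2+D^2\big]
+aZk\mu\,\delta\phi\,(s\,\partial_\eta X+cD).
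\ee
With $x=k|\eta|$, the parameters are
\be\label{mu}
\mu=\frac{x^n}{\ve^{n+1}},\qquad
\begin{cases}
Z=1,\quad n=1,\quad \ve=k/k_* &\text{(flux)},\\[2pt]
Z=a,\quad n=3,\quad \ve^4=(k/k_*)^3/s &\text{(shear)}.
\end{cases}
\ee

\section{Modified Equations of Motion}

The field $D$ is auxiliary, and $ZD=-k\mu c\,a\delta\phi$. The momentum $\pi_X=Z^2\partial_\eta X+aZk\mu s\,\delta\phi$ obeys $\partial_\eta\pi_X=-Z^2k^2X$. Set $u=a\delta\phi$ and $v=\pi_X/(kZ)$, which are canonical coordinates of unit mass. Since $\partial_\eta^2(1/Z)=0$ in both cases, $q=(u,v)$ satisfies
\be\label{eom}
q''+\cU q=\begin{pmatrix}2u/x^2\\0\end{pmatrix},\qquad
\cU=\begin{pmatrix}1+\mu^2&-s\mu\\-s\mu&1\end{pmatrix},
\ee
where a prime is $d/dx$. The eigenvalues of $\cU$ and its mixing angle are
\be\label{eig}
\omega_\pm^2=1+\tfrac12\mu^2\pm\sqrt{\tfrac14\mu^4+s^2\mu^2},\qquad
\omega_+^2\omega_-^2=1+c^2\mu^2,\qquad \tan2\vartheta=2s/\mu .
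\ee
There is no ghost or gradient instability in (\ref{eom}). At large $\mu$ there is a fast mode with $\omega_+\simeq\mu$ and a slow mode with $\omega_-^2\simeq c^2+\mu^{-2}$. The slow mode is soft on the equator $c=0$, and this is the origin of the mirror asymmetry.

For modes with $x_0=k|\eta_0|\ge1$, I take the initial state to be the ground state of $\frac12(|q'|^2+q\cdot\cU q)$ at $x_0$. As $x_0\to\infty$ this becomes the adiabatic vacuum.

Let $Q=P({\bf k})/P_0(k)$ be the ratio of the late-time spectrum to the standard one. It can be read from a single real solution of (\ref{eom}), namely the one with
\be\label{reg}
u=\tfrac13x^2+\dots,\qquad v=v'=0\qquad\text{at }x=0 .
\ee
Indeed, for the quantum field $\hat q$ the Wronskian $q'\cdot\hat q-q\cdot\hat q'$ is conserved. At $x=0$ it equals $\lim x\hat u$, which is proportional to the frozen $\delta\phi$. Its variance at $x_0$ gives
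\be\label{Q}
Q=\sum_\pm\Big(\omega_\pm q_\pm^2+\frac{p_\pm^2}{\omega_\pm}\Big)\Big|_{x=x_0},
\ee
where $q_\pm$ and $p_\pm$ are the components of $q$ and $q'$ along the eigenvectors of $\cU$. The normalization is fixed by $\mu=0$, for which $u=x^{-1}\sin x-\cos x$ and $Q\to1$ as $x_0\to\infty$.

\section{Modified Power Spectrum}

\subsection{Large scales}

The central result is that, as $\ve\to0$,
\be\label{main}
\boxed{\;Q=\Big[A_n\ve^3+K_n^2\,\ve^4s^2\,\frac{(|c|+1/x_0)^{2\delta}}{\sqrt{c^2+\mu_0^{-2}}}\Big]\big(1+o(1)\big)\;}
\ee
\emph{uniformly in $\theta$ and in $x_0\ge1$}. Here $\mu_0=\mu(x_0)$, and
\be
\begin{aligned}
&A_1=\frac{2\Gamma(\frac34)^2}{\pi}\simeq0.96, &&K_1=1, &&\delta=\tfrac12-\sqrt{\tfrac14-\ve^4} &&\text{(flux)},\\
&A_3=\frac{\Gamma(\frac38)^2}{8^{1/4}\pi}\simeq1.06,\quad &&K_3=\frac{\Gamma(\frac38)\Gamma(\frac34)}{\sqrt8\,\Gamma(\frac58)}\simeq0.72,\quad &&\delta=0 &&\text{(shear)}.
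\end{aligned}
\ee
The first term is a suppressed continuum, and the second is a ridge on the equator. Uniformity is essential, since for the flux the weight of the ridge lies at exponentially small $|c|$. I prove (\ref{main}) in five steps. Constants $C$ and $O(\cdot)$ are independent of $\ve$, $\theta$ and $x_0$.

\emph{1. Rescaling.} Put $x=\ve y$, $u=\ve^2U$, $v=\ve^3sw$ and $\gamma=\ve^2s^2$. In this subsection a prime is $d/dy$. Equation (\ref{eom}) becomes
\be\label{Uw}
U''+(y^{2n}+\ve^2-2/y^2)U=\gamma y^nw,\qquad w''+\ve^2w=y^nU .
\ee
On any fixed interval $[0,Y]$, the solution (\ref{reg}) and its derivative converge as $\ve\to0$ to those of
\be
U_0=\tfrac13\Gamma(1+\lambda)(2n+2)^\lambda\,y^{1/2}J_\lambda\Big(\frac{y^{n+1}}{n+1}\Big),\qquad
w_0'=\int_0^yt^nU_0\,dt,
\ee
where $\lambda=3/(2n+2)$ and $w_0(0)=0$. Now use the large-argument form of $J_\lambda$ and Weber's integral
\be
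\int_0^\infty z^\sigma J_\lambda(z)\,dz=2^\sigma\,\frac{\Gamma(\frac{1+\lambda+\sigma}2)}{\Gamma(\frac{1+\lambda-\sigma}2)},\qquad -1-\lambda<\sigma<\tfrac12,
\ee
with $\sigma=\lambda/3$. They give
\be\label{AK}
y^nU_0^2+y^{-n}U_0'^2\to A_n,\qquad w_0'\to K_n\qquad(y\to\infty).
\ee
It remains to carry these two numbers from a large $Y$ out to $y_0=x_0/\ve\ge1/\ve$. Below, $o(1)$ means that first $\ve\to0$ and then $Y\to\infty$.

\emph{2. Fast and slow variables.} With $r=U-\gamma y^{-n}w$, Eq.~(\ref{Uw}) is exactly
\be
w''+\ve^2c^2w=y^nr,\qquad r''+\omega^2r=F_1+F_2,
\ee
where $\omega^2=y^{2n}+\ve^2+\gamma-2/y^2$ and
\be
F_1=-\gamma^2y^{-n}w,\qquad F_2=\gamma\big[2ny^{-n-1}w'-(n^2+n-2)y^{-n-2}w\big].
\ee
The Liouville-Green theorem \cite{Olver} provides a solution of $\chi''+\omega^2\chi=0$ on $y\ge2$ with
\be
\chi=\omega^{-1/2}e^{i\int\omega}\big[1+O(y^{-2})\big],\qquad \chi'=i\omega\chi\big[1+O(y^{-2})\big].
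\ee
Put $h=y^n/\omega^2$ and define
\be
\beta=\chi r'-\chi'(r-F_1/\omega^2),\qquad z=w+hr,\qquad \Pi=w'+hr'-h'r .
\ee
With $\nu^2=\ve^2c^2+\gamma^2y^{-2n}$, differentiation gives the exact equations
\be\label{exact}
\begin{aligned}
\beta'&=\chi F_2+\chi'(F_1/\omega^2)',\\
z'-\Pi&=2h'r,\\
\Pi'+\nu^2z&=\nu^2hr+\gamma^2(y^{-2n}-\omega^{-2})w+hF_2-h''r .
\end{aligned}
\ee

\emph{3. A uniform bound.} Let $\Lambda=|w(Y)|/Y+\sup_{[Y,y_0]}(|\beta|+|w'|)$. Then
\be
|w|\le\Lambda y,\qquad |r|\le C\Lambda y^{-n/2},\qquad |r'|\le C\Lambda y^{n/2}.
\ee
The three right-hand sides of (\ref{exact}) are therefore
\be\label{errors}
O(\ve^2\Lambda y^{-5/2}),\qquad O(\Lambda y^{-5/2}),\qquad O(\Lambda y^{-3/2}).
\ee
Because $\nu$ is decreasing, $(\Pi^2+\nu^2z^2)^{1/2}$ grows at a rate of at most $C\Lambda y^{-3/2}$. Also $|w'-\Pi|\le C\Lambda y^{-1/2}$. By (\ref{AK}), the values at $Y$ are bounded independently of $Y$ once $\ve$ is small. Hence $\Lambda\le C+C\Lambda Y^{-1/2}$, and $\Lambda$ is bounded for large $Y$. It follows that
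\be\label{fast}
|\beta(y_0)|^2=A_n+o(1),\qquad \Pi(Y)=K_n+o(1).
\ee

\emph{4. The slow mode.} Let $f''+\nu^2f=0$ with $f(y_0)=\nu_0^{-1/2}$ and $f'(y_0)=i\nu_0^{1/2}$, where $\nu_0=\nu(y_0)$. Put $\kappa=\ve|c|$ and $T=\min(y_0,1/\kappa)\ge1/\ve$. Let $d=\frac12-(\frac14-\gamma^2)^{1/2}$ for $n=1$, and $d=0$ for $n=3$. I claim that on $[1,y_0]$
\be\label{f}
\nu_0|f|^2=\big[1+O(\gamma^2)\big]\min(1,y/T)^{2d},\qquad |f'|\le C\ve|f| .
\ee
Let $f_0$ solve $f_0''+\kappa^2f_0=0$ with the same data at $y_0$. Explicitly,
\be
\nu_0|f_0|^2=1+\gamma^2y_0^{-2n}\kappa^{-2}\sin^2\kappa(y-y_0)=1+O(\gamma^2),\qquad |f_0'|^2\le\nu_0 .
\ee
The two functions are related by
\be
f(y)=f_0(y)-\gamma^2\int_y^{y_0}\frac{\sin\kappa(t-y)}{\kappa}\,t^{-2n}f(t)\,dt .
\ee
The first factor in the integrand is bounded by $\min(t,1/\kappa)$. The kernel thus has integral $O(\gamma^2)$ for all $y\ge1$ if $n=3$, and for $y\ge T$ if $n=1$. In these ranges $f-f_0=O(\gamma^2)\nu_0^{-1/2}$ and $f'-f_0'=O(\gamma^2y^{1-2n})\nu_0^{-1/2}$, which proves (\ref{f}).

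For $n=1$ and $y<T$, write $f=\nu_0^{-1/2}t^dG(t)$ with $t=y/T$. Then
\be
\partial_t(t^{2d}\partial_tG)=-(\kappa T)^2t^{2d}G,\qquad \kappa T\le1,
\ee
and the data at $t=1$ are bounded. Since $\int_0^1|t^{\pm2d}-1|\,dt=O(d)$, Gronwall's inequality gives $G=\nu_0^{1/2}f_0+O(\gamma^2)$ and $|\partial_tG|\le Ct^{-2d}$. So $|f'/f|\le d/y+CT^{2d-1}\le C\ve$, which completes (\ref{f}).

In particular $|f(y)|\le C(y/Y)^{1/4}|f(Y)|$ for $y\ge Y$. Integrating $(f\Pi-f'z)'$ with the help of (\ref{errors}) now gives
\be
(f\Pi-f'z)(y_0)=f(Y)\big[\Pi(Y)+O(\ve Y)+O(Y^{-1/2})\big].
\ee
Taking the squared modulus,
\be\label{slow}
\big(\nu z^2+\Pi^2/\nu\big)(y_0)=K_n^2\,\nu_0^{-1}(Y/T)^{2d}\,\big(1+o(1)\big).
\ee

\emph{5. Evaluation.} At $y=y_0$, Eq.~(\ref{eig}) shows that $\ve\omega_+=y^n$ and $\ve\omega_-=\nu$ up to relative errors $O(\ve^2)$. It also gives $\tan\vartheta=\ve sy^{-n}[1+O(\ve^2y^{-2n})]$. Apart from the common factor $\cos\vartheta\to1$, therefore,
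\be
\begin{aligned}
q_+&=\ve^2\big[r+O(\ve^4y^{1-3n})\big], & p_+&=\ve\big[r'+O(\ve^2y^{-n})\big],\\
q_-&=\ve^3s\big[z+O(y^{-1})\big], & p_-&=\ve^2s\big[\Pi+O(y^{-1/2})\big].
\end{aligned}
\ee
By (\ref{fast}), the fast term in (\ref{Q}) is $\ve^3(A_n+o(1))$. The slow term is $\ve^5s^2$ times (\ref{slow}). Here the errors in $q_-$ and $p_-$ are negligible because $y_0^{-1/2}\nu_0^{-1/2}\le Cy_0^{-1/4}|f(Y)|$.

Finally, $1/T=\ve\max(|c|,1/x_0)$ and $(\ve Y)^{2d}\to1$. One may replace $d$ by $\delta$, because $\delta-d=O(\ve^4c^2)$ and $c^2\ln|c|$ is bounded. This establishes (\ref{main}).

\subsection{A bound on all other scales}

Each multipole receives power from every wavenumber, so the remaining scales must be controlled too. I show that for any $\ve_0>0$ there are constants $C$ and $p$ such that
\be\label{bound}
Q\le C|c|^{-p}\qquad(\ve\ge\ve_0,\ x_0\ge1),
\ee
with $p=1$ for the shear and $p<1$ for the flux. Constants may now depend on $\ve_0$, and a prime is again $d/dx$.

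On $[0,1]$ the coupling $\mu$ is bounded, so the solution (\ref{reg}) is bounded at $x=1$. For $x\ge1$ use $b_\pm=\omega_\pm^{1/2}q_\pm+i\omega_\pm^{-1/2}p_\pm$, so that $Q=|b(x_0)|^2$. These amplitudes obey
\be\label{b}
b_\pm'=-i\omega_\pm b_\pm+\frac{\omega_\pm'}{2\omega_\pm}\bar b_\pm+(\text{mixing})+O(x^{-2})|b| .
\ee
The mixing terms are linear in $b_\mp$ and $\bar b_\mp$, with coefficients built from $\vartheta'(\omega_+/\omega_-)^{\pm1/2}$. The last term comes from $2u/x^2$. Its estimate uses $\omega_-^2\ge1/(2+\mu^2)$ and $\sin\vartheta\le C/(1+\mu)$.

Until $x$ and $\mu$ both exceed a large fixed number, $\omega_\pm$ are bounded above and below. Since $\omega_\pm$ and $\vartheta$ are monotonic, Gronwall's inequality bounds $b$ on this interval.

Beyond it, $\omega_\pm'/\omega_\pm$ and the mixing coefficients are $O(1/x)$, and their derivatives are $O(1/x^2)$. All of them except $\omega_-'/\omega_-$ connect amplitudes whose frequencies differ by at least $\mu/2$. Remove each such term by a linear change of variables, whose matrix element is the coefficient divided by $i$ times the frequency difference. The change is $1+O(1/x\mu)$, and it leaves
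\be
b_+'=-i\omega_+b_++O(x^{-2})|b|,\qquad b_-'=-i\omega_-b_--\rho\,\bar b_-+O(x^{-2})|b|,
\ee
with $\rho=-\omega_-'/2\omega_-\ge0$. As $|c|\le\omega_-\le1$, one has $\exp(2\int\rho\,dx)\le1/|c|$. This proves (\ref{bound}) with $p=1$. It also shows that $Q$ has a limit as $x_0\to\infty$ whenever $c\ne0$.

For the flux, $\sigma=\rho/\omega_-\le C\mu/x\le C$. Its total variation is bounded as well, since $\sigma$ is an algebraic function of $x$ of bounded degree and so has a bounded number of turning points. Write $b_-=\xi_1+i\xi_2$ and consider $I=|b|^2-2\tau\sigma\xi_1\xi_2$ for a small constant $\tau>0$. Then
\be
I'=2(1-\tau)\rho\,(\xi_2^2-\xi_1^2)+O(|\sigma'|+x^{-2})I
\le\big[2p\rho+C|\sigma'|+Cx^{-2}\big]I,
\ee
where $p=(1-\tau)(1-\tau^2\sup\sigma^2)^{-1/2}$. For small $\tau$ this is less than one, and integration proves (\ref{bound}).

\subsection{Small scales}

For $k\gg k_*$, $x_0=\infty$ and fixed $c\ne0$, one can use ordinary in-in perturbation theory, with $H_{\rm int}=\frac12\mu^2u^2-s\mu uv$. The free modes are $(1-ix)e^{ix}/(\sqrt2x)$ and $e^{ix}/\sqrt2$. Rotate the time contours and put $j(t)=t^{n-1}(1+t)$. To second order in $\mu$,
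\be
Q-1=\ve^{-2n-2}\Big\{-\int_0^\infty j^2e^{-2t}dt
+s^2\Big[\tfrac12\Big(\int_0^\infty je^{-2t}dt\Big)^2+\int_0^\infty dt\,j(t)e^{-2t}\int_0^tj\Big]\Big\}.
\ee
The three terms have magnitudes $\frac54,\frac9{32},\frac{13}{16}$ for $n=1$, and $\frac{81}8,\frac{25}{128},\frac{565}{64}$ for $n=3$. Thus
\be\label{tail}
Q\simeq1-\frac{5(1+7c^2)}{32}\Big(\frac{k_*}{k}\Big)^4\quad\text{(flux)},\qquad
Q\simeq1-\frac{s^2(141+1155c^2)}{128}\Big(\frac{k_*}{k}\Big)^6\quad\text{(shear)}.
\ee
The leading correction is again a loss of power, and it dies off quickly.

There is an exact check for the flux at $s=0$, where (\ref{eom}) is solved by a Kummer function. Its asymptotics give
\be
Q=\frac{\pi\,\ve^3e^{-\pi\ve^2/4}}{4\,|\Gamma(\frac54+\frac{i}{4}\ve^2)|^2}.
\ee
This tends to $A_1\ve^3$ at small $\ve$ and to $1-5/(4\ve^4)$ at large $\ve$, in agreement with (\ref{main}) and (\ref{tail}).

\section{Power Suppression and the Axis of Evil}

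Take the polar axis of the multipoles along the relic. With $\Delta_\ell$ the usual transfer function,
\be\label{alm}
\langle|a_{\ell m}|^2\rangle=\frac2\pi\int k^2dk\,P_0\Delta_\ell^2\,Q_{\ell m}(k),\qquad
Q_{\ell m}=\int d\Omega_{\bf k}\,|Y_{\ell m}|^2Q .
\ee
Setting $Q=1$ gives the standard value $C_\ell^0$. The ridge enters through
\be
e_{\ell m}=2\pi\,|Y_{\ell m}(\theta=\pi/2)|^2,
\ee
which \emph{vanishes exactly when $\ell+m$ is odd}. This is the selection rule.

For the flux, the weight of the ridge is
\be
\ve^4\int_{1/x_0}^1c^{2\delta-1}dc=\frac{\ve^4}{2\delta}\big(1-x_0^{-2\delta}\big),
\ee
where $\delta/\ve^4\to1$ and $x_0=\ve e^N$. The strip $|c|<1/x_0$ adds only $O(\ve^4\ln\ve)$, and the variation of $s^2|Y_{\ell m}|^2$ with $c$ adds $O(\ve^4)$. Hence, as $k/k_*\to0$ with $x_0\ge1$, uniformly in $N$,
\be\label{Qflux}
Q_{\ell m}=\Big[A_1\Big(\frac k{k_*}\Big)^3+e_{\ell m}\Big(1-e^{-2N(k/k_*)^4}\Big)\Big]\big(1+o(1)\big).
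\ee

For the shear, $\mu_0=se^{3N}$, and the integral of $(c^2+\mu_0^{-2})^{-1/2}$ over $0<c<1$ is $3N+O(1)$. Equation (\ref{main}) does not apply in the polar caps $\ve\ge\ve_0$, but by (\ref{bound}) they contribute only $O((k/k_*)^6)$. In the same limit, then,
\be\label{Qshear}
Q_{\ell m}=\Big[A_3\Big(\frac k{k_*}\Big)^{9/4}\int d\Omega\,\frac{|Y_{\ell m}|^2}{s^{3/4}}+6K_3^2\,e_{\ell m}N\Big(\frac k{k_*}\Big)^3\Big]\big(1+o(1)\big).
\ee
Mirror-even power dominates, while the total power is reduced, in the window $N^{-1}\ll k/k_*\ll1$ for the flux and $N^{-4/3}\ll k/k_*\ll N^{-1/3}$ for the shear.

Now take the adiabatic vacuum, $N=\infty$, so that $Q_{\ell m}$ depends only on $k/k_*$. For the flux it is bounded for every $m$, by (\ref{main}) and (\ref{bound}). For the shear it is bounded when $\ell+m$ is odd, since then $|Y_{\ell m}|^2=O(c^2)$. Dominated convergence therefore applies to (\ref{alm}). For each fixed $\ell\ge2$, as $k_*\to\infty$,
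\be\label{odd}
\boxed{\;\langle|a_{\ell m}|^2\rangle/C_\ell^0\to0\quad\text{for }\ell+m\text{ odd}\;}\qquad\text{(shear or flux)},
\ee
\be\label{even}
\boxed{\;\langle|a_{\ell m}|^2\rangle/C_\ell^0\to e_{\ell m},\qquad C_\ell/C_\ell^0\to\tfrac12\;}\qquad\text{(flux)}.
\ee
The last limit follows from the addition theorem, $\sum_me_{\ell m}=(2\ell+1)/2$. The limiting ratios contain no parameters:
\be
\begin{array}{c|cccc}
|m| & 0&1&2&3\\ \hline
\ell=2 & 5/8&0&15/16& \\
\ell=3 & 0&21/32&0&35/32
\end{array}
\ee
The $|m|=\ell$ modes are almost untouched. They carry $3/4$ of the expected quadrupole power and $5/8$ of the expected octopole power about a common axis, against $2/5$ and $2/7$ for an isotropic sky.

The quadrupolar modulations of \cite{CW,ACW} cannot do this. A non-negative spectrum of that form is a sum of $s^2$ and $c^2$ with non-negative coefficients depending on $k$. The averages of $c^2$ over $|Y_{2m}|^2$ are $11/21$, $3/7$ and $1/7$ for $|m|=0,1,2$. The mean mirror-odd variance at $\ell=2$ is then at least $18/23$ of the mean mirror-even one, with equality for pure $s^2$. In (\ref{odd}) and (\ref{even}) this ratio is zero.

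At finite $M$ the flux era cannot be arbitrarily long. The limit (\ref{limit}) requires $B/a^2\ll HM$, that is, $e^{2N}\ll g_FM$. It also requires $g_F\dot\phi\ll H$, which for the observed scalar amplitude means $g_FH\ll3\times10^{-4}$. For example, $H=10^{-14}M$ and $g_F=10^7/M$ allow $N\simeq7$. Taken at face value at $k=k_*/2$, the leading formula (\ref{Qflux}) then gives $Q_{2m}\simeq0.5$, $0.1$ and $0.7$ for $|m|=0,1,2$. These numbers are only indicative, but they suggest that a modest $N$ already gives a strong asymmetry.

\section{Conclusion}

I have shown that a Chern-Simons coupling and a decaying relic together suppress large-scale power, remove the mirror-odd multipoles and fix the mirror plane. The derivation is non-perturbative in the mixing and needs no ultraviolet cutoff. The selection rule comes from the soft equatorial mode, and it does not depend on the sign of the coupling. It involves no lepton production.

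The gravitational coupling realizes the proposal of \cite{Alexander} within its own action, but it has two drawbacks. Its mirror-even power grows without bound with $N$. Its fast mode is also superluminal at $\mu\gg1$, so a causal ultraviolet completion is doubtful \cite{Serra}. The gauge coupling has neither drawback. Its fast mode is an ordinary massive one, and the exponent $\delta$ makes the ridge integrable.

This does not establish that the observed anomalies have this origin. The scale $k_*$ is free and must lie a little inside the present horizon. Near $k_*$ I have bounded the spectrum but not evaluated it in every direction. The evidence for even mirror parity is modest, and Planck finds a more significant antisymmetry about a different axis \cite{Planck}, which this mechanism does not address. A test against temperature and polarization data requires only the integration of (\ref{eom}), with the axis, $k_*$ and $N$ as parameters.

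\end{document}
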